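\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Top}{top}

\newcommand{\s}{\subseteq}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\renewcommand{\restriction}{\mathbin\upharpoonright}

\title[A short proof of a theorem of Carvalho and Rinot]{A short proof of\\a theorem of Carvalho and Rinot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Answering a 1987 question of Komj\'ath and Weiss, Carvalho and Rinot constructed in $\zfc$
a zero-dimensional regular space of size continuum and character $\mathfrak b$ that contains no copy of $\omega^2+1$,
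although each of its countable colorings admits a monochromatic copy of $\omega+1$.
Their construction rests on Soukup's uncountably chromatic ladder system on a tree of height $\omega_1$.
We give a short self-contained proof, in which the points are $\omega$-sequences and the ladders are defined by a single formula.
\end{abstract}
\maketitle

\section{Introduction}

Given topological spaces $X,Y$ and a cardinal $\theta$, one writes
$$X\rightarrow(\Top Y)^1_\theta$$
if every coloring $c:X\rightarrow\theta$ is constant on some subspace homeomorphic to $Y$.
Ordinals carry their order topology.

Komj\'ath and Weiss \cite{KW87} proved that, among regular spaces of character below $\mathfrak b$,
the relation $X\rightarrow(\Top\omega+1)^1_\omega$ implies $X\rightarrow(\Top\alpha)^1_\omega$ for every countable ordinal $\alpha$
(see \cite{CFJ23} for a correction to the proof).
Using $\diamondsuit$, they showed that the restriction on the character cannot be dropped, and they asked for an example in $\zfc$.
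One was found by Carvalho and Rinot \cite{CR26}, and the purpose of this note is to give a simpler proof of their theorem.

\begin{mainthm}[Carvalho--Rinot]\label{thma}
Some zero-dimensional regular space $X$ with $|X|=2^{\aleph_0}$ and $\chi(X)=\mathfrak b$ satisfies
$$X\rightarrow(\Top\omega+1)^1_\omega\quad\text{and}\quad X\nrightarrow(\Top\omega^2+1)^1_1.$$
\end{mainthm}

The proof in \cite{CR26} starts from a theorem of D.~Soukup \cite[Theorem~3.5]{Sou15},
which provides an uncountably chromatic ladder system on the tree of closed subsets of a stationary, co-stationary subset of $\omega_1$.
This system is transferred to a second tree, its ladders are modified, and a topology is built from the modified ladders.
Two auxiliary recursive colorings carry the chromatic information through these steps,
and the lower bound on the character is taken from the Komj\'ath--Weiss theorem.
Simpler constructions of sparse uncountably chromatic graphs on trees of height $\omega_1$ have since appeared \cite{LU23,BP25},
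but they concern only the graph.

We work instead with the set of all $\omega$-sequences of ordinals below the continuum.
A single ordinal then suffices to name a point, so the $n^{\text{th}}$ entry of a point $x$ can prescribe the $n^{\text{th}}$ element of its own ladder.
Given a coloring, one recursion of length $\omega$ produces a monochromatic convergent sequence together with its limit.
The topology is easier as well: all points are treated alike, and one observation shows that the basic neighborhoods are both open and closed.
None of the theorems mentioned above is used.

Several of the ideas are borrowed. Shrinking a neighborhood around each ladder element according to a function from an unbounded family,
and thereby excluding $\omega^2+1$, is the mechanism of \cite[\S2]{CR26}.
Refining a metric topology by neighborhoods that are metrically open away from their center is familiar from McAuley's bow-tie space \cite{McA56}.
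Letting the entries of a sequence code its guesses is the idea behind Shelah's Easy Black Box (see \cite{DHS19}),
and a related diagonalization, treating one color at a time, is used for metric spaces in \cite[\S2]{SV22}.

The same topology, together with a density argument, recovers the second main result of \cite{CR26}.

\begin{mainthm}[Carvalho--Rinot]\label{thmb}
In any extension by one or more Cohen reals, there is a space as in Theorem~\ref{thma}, but with $|X|=\aleph_1$.
\end{mainthm}

\subsection{Notation and conventions}
We write $\mathfrak c$ for $2^{\aleph_0}$.
For distinct $\omega$-sequences $x,y$, let $\Delta(x,y):=\min\{n<\omega\mid x(n)\neq y(n)\}$.
The concatenation of a finite sequence $s$ and a sequence $z$ is denoted by $s{}^\frown z$.
For $f,g\in{}^\omega\omega$, $f\le^*g$ means that $f(n)\le g(n)$ for all but finitely many $n$,
and $\mathfrak b$ is the least size of a $\le^*$-unbounded subset of ${}^\omega\omega$.
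The character $\chi(X)$ is the least cardinal $\theta$ such that every point of $X$ has a local base of size at most $\theta$.

\section{Topological spaces based on sequences}

Let $\kappa$ be a cardinal and let $X\s{}^\omega\kappa$ be nonempty.
By a \emph{ladder system} over $X$ we mean a sequence $\langle B_x\mid x\in X\rangle$ of functions $B_x:\omega\rightarrow X\setminus\{x\}$ such that
$$\Delta(x,B_x(n))=n\quad\text{for all }x\in X\text{ and }n<\omega.$$
It is \emph{color-guessing} iff for every $c:X\rightarrow\omega$, there is an $x\in X$ such that $c(B_x(n))=c(x)$ for infinitely many $n$.

\begin{thm}\label{space}
Suppose that $\langle B_x\mid x\in X\rangle$ is a color-guessing ladder system over $X\s{}^\omega\kappa$.
Then $X$ carries a zero-dimensional Hausdorff (hence regular) topology of character $\mathfrak b$
for which $X\rightarrow(\Top\omega+1)^1_\omega$ and $X\nrightarrow(\Top\omega^2+1)^1_1$.
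\end{thm}
\begin{proof}
Fix an unbounded family $\mathcal F\s{}^\omega\omega$ of size $\mathfrak b$.
By increasing its members and then closing under pointwise maximum,
we may assume that every $f\in\mathcal F$ is increasing, with $f(n)>n$ for all $n$,
and that $\max(f,g)\in\mathcal F$ for all $f,g\in\mathcal F$.

For a finite sequence $s$, write $[s]:=\{y\in X\mid s\s y\}$.
For $x\in X$, $f\in\mathcal F$ and $j<\omega$, let
$$N_x(f,j):=\{x\}\cup\bigcup_{j\le n<\omega}[B_x(n)\restriction f(n)].$$
As $f(n)>n$, every element of $[B_x(n)\restriction f(n)]$ first differs from $x$ at $n$.
Therefore $N_x(f,j)\s[x\restriction j]$, and for $y\in X\setminus\{x\}$ and $n:=\Delta(x,y)$,
\begin{equation}\tag{$\star$}\label{member}
y\in N_x(f,j)\iff n\ge j\ \text{ and }\ y\restriction f(n)=B_x(n)\restriction f(n).
\end{equation}

\begin{claim}
There is a zero-dimensional Hausdorff topology on $X$ in which $\{N_x(f,j)\mid f\in\mathcal F,\ j<\omega\}$ is a local base at $x$, for every $x\in X$.
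\end{claim}
\begin{proof}
By \eqref{member}, $N_x(f,j)\cap N_x(g,k)=N_x(\max(f,g),\max(j,k))$.
Next, let $y\neq x$ and $n:=\Delta(x,y)$. By \eqref{member} and since $f(n)>n$,
the set $[y\restriction f(n)]$ is either contained in $N_x(f,j)$ or disjoint from it.
The same is then true of its subset $N_y(f,f(n))$.
So our sets form local bases for a topology in which each of them is clopen.
Finally, $N_x(f,n+1)$ and $N_y(f,n+1)$ are disjoint.
\end{proof}

Equip $X$ with this topology. Each $B_x$ is an injective sequence converging to $x$,
so $x$ together with any infinite subset of $\im(B_x)$ is homeomorphic to $\omega+1$.
As the ladder system is color-guessing, $X\rightarrow(\Top\omega+1)^1_\omega$.
The two remaining assertions will both follow from the next claim.

\begin{claim}\label{key}
For every $x\in X$, no sequence of points of $X\setminus(\{x\}\cup\im(B_x))$ converges to $x$.
\end{claim}
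\begin{proof}
Suppose that $\langle y_i\mid i<\omega\rangle$ is such a sequence.
Each $[x\restriction j]$ is a neighborhood of $x$, so by passing to a subsequence,
we may assume that $n_i:=\Delta(x,y_i)\ge i$ for all $i$.
Since $y_i\neq B_x(n_i)$, we may define $g(i):=\Delta(y_i,B_x(n_i))$.
Pick $f\in\mathcal F$ with $f\not\le^*g$. For infinitely many $i$, we have
$$\Delta(y_i,B_x(n_i))=g(i)<f(i)\le f(n_i),$$
and then $y_i\notin N_x(f,0)$ by \eqref{member}. This contradicts convergence.
\end{proof}

\begin{claim} $X\nrightarrow(\Top\omega^2+1)^1_1$.
\end{claim}
\begin{proof}
Suppose that $\phi:\omega^2+1\rightarrow X$ is an embedding, and let $x:=\phi(\omega^2)$.
For each $i<\omega$, the injective sequence $\langle\phi(\omega\cdot i+m)\mid m<\omega\rangle$ converges to $\phi(\omega\cdot(i+1))\neq x$,
whereas every injective sequence in $\im(B_x)$ converges to $x$.
As $X$ is Hausdorff, we may pick $m_i<\omega$ with $\phi(\omega\cdot i+m_i)\notin\im(B_x)$.
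But $\langle\phi(\omega\cdot i+m_i)\mid i<\omega\rangle$ converges to $x$ and omits $x$, contradicting Claim~\ref{key}.
\end{proof}

\begin{claim} $\chi(X)=\mathfrak b$.
\end{claim}
\begin{proof}
Clearly, $\chi(X)\le|\mathcal F\times\omega|=\mathfrak b$.
Suppose that some $x\in X$ has a local base $\mathcal U$ of size less than $\mathfrak b$.
For each $U\in\mathcal U$, fix $f_U\in\mathcal F$ and $j_U<\omega$ with $N_x(f_U,j_U)\s U$.
Find $g\in{}^\omega\omega$ such that $f_U\le^*g$ for all $U\in\mathcal U$, and $g(n)>n$ for all $n$.
Let $y_n$ be the element of the ladder of $B_x(n)$ that first differs from $B_x(n)$ at $g(n)$.
Then $\Delta(x,y_n)=n$ and $y_n\neq B_x(n)$, so that $y_n\notin\{x\}\cup\im(B_x)$.
By \eqref{member}, $y_n\in U$ whenever $n\ge j_U$ and $f_U(n)\le g(n)$.
Thus $\langle y_n\mid n<\omega\rangle$ converges to $x$, contradicting Claim~\ref{key}.
\end{proof}
All the required properties have now been verified.
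\end{proof}

Theorem~\ref{thma} follows by writing down a ladder system.

\begin{cor}
The set $X:={}^\omega\mathfrak c$ carries a topology witnessing Theorem~\ref{thma}.
\end{cor}
\begin{proof}
As $|X|=\mathfrak c^{\aleph_0}=\mathfrak c$, we may fix an enumeration $\langle z_\alpha\mid\alpha<\mathfrak c\rangle$ of $X$,
with repetitions, such that $z_\alpha(0)\neq\alpha$ for all $\alpha$.
Indeed, list every point twice, and whenever $z_\alpha(0)=\alpha$, replace $z_\alpha$ by the constant sequence with value $\alpha+1$;
a point $z$ loses at most one of its indices, namely $z(0)$.
For $x\in X$ and $n<\omega$, let
$$B_x(n):=(x\restriction n){}^\frown z_{x(n)}.$$
Since $z_{x(n)}(0)\neq x(n)$, this defines a ladder system over $X$.
In view of Theorem~\ref{space}, it remains to check that it is color-guessing.

Let $c:X\rightarrow\omega$, and fix $h:\omega\rightarrow\omega$ taking every value infinitely often.
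Define $x\in X$ by recursion: given $x\restriction n$, let $x(n)$ be the least $\alpha<\mathfrak c$ such that
$$c((x\restriction n){}^\frown z_\alpha)=h(n),$$
and let $x(n):=0$ if there is no such $\alpha$.

Now consider any of the infinitely many $n$ with $h(n)=c(x)$.
The tail $\langle x(n+i)\mid i<\omega\rangle$ equals $z_\alpha$ for some $\alpha$,
and then $(x\restriction n){}^\frown z_\alpha=x$ has color $h(n)$.
So the search at stage $n$ was successful, which means that $c(B_x(n))=h(n)=c(x)$.
\end{proof}

\section{Forcing small color-guessing ladder systems}

This section is needed only for Theorem~\ref{thmb}.
As in the constructions of Hajnal--M\'at\'e graphs in \cite[\S3]{CR26} and \cite[\S3]{LU23},
a generic real will select the ladders from ground model enumerations.
For a cardinal $\mu\ge1$, we add $\mu$ Cohen reals using the poset $\mathbb P$ of finite partial functions from $\mu\times\omega$ to $\omega$.
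Recall that $\mathbb P$ is ccc, and hence preserves $\aleph_1$.

\begin{thm}\label{cohen}
In $V^{\mathbb P}$, some $X\s{}^\omega2$ of size $\aleph_1$ admits a color-guessing ladder system.
\end{thm}
\begin{proof}
In $V$, fix a set $X=\{x_\alpha\mid\alpha<\omega_1\}\s{}^\omega2$, enumerated injectively,
such that every finite binary sequence is extended by some $x_\alpha$ with $\alpha<\omega$.
For $\alpha<\omega_1$ and $n<\omega$, fix a surjection $e_{\alpha,n}$ from $\omega$ onto the nonempty countable set
$$\{x_\beta\mid\beta<\max(\alpha,\omega),\ \beta\neq\alpha,\ \Delta(x_\alpha,x_\beta)=n\}.$$
In the extension, let $r:\mu\times\omega\rightarrow\omega$ be the generic function,
and define a ladder system over $X$ by $B_{x_\alpha}(n):=e_{\alpha,n}(r(0,n))$.

Suppose that a condition $p$ forces that $\dot c:X\rightarrow\omega$ is a counterexample to color-guessing.
Back in $V$, for each $\alpha<\omega_1$, pick $p_\alpha\supseteq p$ and $k_\alpha,j_\alpha<\omega$ such that
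$$p_\alpha\Vdash\text{``}\dot c(x_\alpha)=k_\alpha,\text{ and }\dot c(\dot B_{x_\alpha}(n))\neq k_\alpha\text{ for all }n\ge j_\alpha\text{''}.$$
By increasing $j_\alpha$, we may assume that $\dom(p_\alpha)\s\mu\times j_\alpha$.
The map $\alpha\mapsto(k_\alpha,j_\alpha,x_\alpha\restriction j_\alpha)$ takes a constant value $(k,j,s)$ on an uncountable set,
and by the ccc, this set has elements $\beta<\alpha$ for which $p_\beta$ and $p_\alpha$ are compatible.
Then $n:=\Delta(x_\alpha,x_\beta)\ge j$, so that $(0,n)\notin\dom(p_\alpha\cup p_\beta)$.
Pick $m<\omega$ with $e_{\alpha,n}(m)=x_\beta$.
The condition $p_\alpha\cup p_\beta\cup\{((0,n),m)\}$ forces that $\dot c(\dot B_{x_\alpha}(n))=\dot c(x_\beta)=k$,
contradicting the choice of $p_\alpha$.
\end{proof}

Theorem~\ref{thmb} is now immediate from Theorems \ref{space} and \ref{cohen}.

\begin{thebibliography}{McA56}

\bibitem[BP25]{BP25}
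Nathan Bowler and Max Pitz.
\newblock A note on uncountably chromatic graphs.
\newblock {\em Electron. J. Combin.}, 32(1):Paper No. P1.23, 2025.

\bibitem[CFJ23]{CFJ23}
Rodrigo Carvalho, Gabriel Fernandes, and L\'{u}cia~R. Junqueira.
\newblock Partitions of topological spaces and a new club-like principle.
\newblock {\em Proc. Amer. Math. Soc.}, 151(4):1787--1800, 2023.

\bibitem[CR26]{CR26}
Rodrigo Carvalho and Assaf Rinot.
\newblock A counterexample related to a theorem of Komj\'ath and Weiss.
\newblock {\em Topology Appl.}, 379:Paper No. 109505, 2026.
\newblock References are to the version arXiv:2307.00602.

\bibitem[DHS19]{DHS19}
Manfred Dugas, Daniel Herden, and Saharon Shelah.
\newblock $\aleph_k$-free cogenerators.
\newblock arXiv:1909.00595, 2019.

\bibitem[KW87]{KW87}
P{\'e}ter Komj\'{a}th and William Weiss.
\newblock Partitioning topological spaces into countably many pieces.
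\newblock {\em Proc. Amer. Math. Soc.}, 101(4):767--770, 1987.

\bibitem[LU23]{LU23}
Chris Lambie-Hanson and D\'avid Uhrik.
\newblock Hajnal--M\'at\'e graphs, Cohen reals, and disjoint type guessing.
\newblock arXiv:2312.01828, 2023.

\bibitem[McA56]{McA56}
Louis~F. McAuley.
\newblock A relation between perfect separability, completeness, and normality in semi-metric spaces.
\newblock {\em Pacific J. Math.}, 6:315--326, 1956.

\bibitem[Sou15]{Sou15}
D\'{a}niel~T. Soukup.
\newblock Trees, ladders and graphs.
\newblock {\em J. Combin. Theory Ser. B}, 115:96--116, 2015.

\bibitem[SV22]{SV22}
Saharon Shelah and Jonathan~L. Verner.
\newblock Ramsey partitions of metric spaces.
\newblock arXiv:2210.12836, 2022.

\end{thebibliography}
\end{document}
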